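\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{recognizing gordian unlinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that recognizing gordian unlinks is PSPACE-hard, and that the problem is PSPACE-complete when a small tolerance in length is allowed. Some thick unlinks can be split, but only by exponentially long motions. We also show that every finite connected complex is a homotopy retract of the configuration space of a thick unlink.
\end{abstract}

\maketitle

\section{Introduction}

A link in $\R^3$ is {\em thick} if its reach is at least one, so that it is the core of an embedded tube of radius one. A {\em thick isotopy} is a motion through thick links, and it is {\em physical} if each component keeps its length. A link is {\em split} when some plane misses it and has components on both sides. A thick unlink is {\em gordian} if no physical isotopy splits it. In this paper we determine how hard it is to recognize a gordian unlink, and how complicated the space of its positions can be.

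Work on physical isotopy has so far concentrated on examples. Coward and Hass found a topologically split link that cannot be split physically \cite{CH}. Kusner and Kusner found two isotopic thick links that are not physically isotopic, even if the components may trade length \cite{KK}, and Bauermeister gave a split link that is locked in this stronger sense \cite{Ba}. Ayala constructed unlinks that are gordian under an additional curvature condition \cite{Ay}. Ayala and Hass then constructed gordian unlinks in the standard sense \cite{AH}, and report an independent construction announced by Kusner and Kusner. These results leave open whether there is a practical criterion for a thick unlink to come apart. The topological question of whether a link can be split lies in NP, by a theorem of Hass, Lagarias and Pippenger \cite{HLP}.

We prove that the physical question is as hard as any problem solvable in polynomial space. Call a thick link {\em $\eps$-gordian} if it cannot be split by a thick isotopy in which each component stays within $1+\eps$ times its original length. For every sufficiently small $\eps>0$, it is PSPACE-complete to distinguish links that can be physically split from links that are $\eps$-gordian (Theorem~\ref{main}). This holds for unlinks whose components have length bounded by an absolute constant. So unless $\mathrm{NP}=\mathrm{PSPACE}$, neither being gordian nor failing to be gordian can be certified in polynomial time. Unconditionally, there are $n$-component unlinks that can be split, but only by motions of duration at least $2^{n^c}$, for a fixed $c>0$ (Corollary~\ref{slow}).

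The same construction applies to configuration spaces. Brendle and Hatcher showed that the space of smooth unlinks is homotopy equivalent to the space of unlinked round circles \cite{BH}. Its fundamental group is a group of automorphisms of a free group, and has solvable word problem. The examples of \cite{AH} show that the space of thick unlinks differs from this model by being disconnected. We show that every finite connected complex is a homotopy retract of one of its path components, for a suitable number of components and choice of lengths (Theorem~\ref{universal}). In particular, there is a thick unlink for which no algorithm decides which closed motions are contractible.

Hardness and universality theorems are known for linkages of rigid bars \cite{HJW,KM}, and Iwamoto, Sasaki and Morita showed that puzzles made of strings and a rigid board are NP-hard \cite{ISM}. Our links have no rigid parts and no topological entanglement, so every constraint has to come from length and thickness. The proof combines three mechanisms. A {\em clamp} fastens two unlinked components together, using the ring of length $8+4\pi$ from \cite{AH}. A {\em catch} keeps two parts of a link close while letting long strands pass between them, and is a variant of the obstruction in \cite{CH}. The third mechanism is the concavity of the length needed to surround $m$ strands, which grows like $\sqrt m$. Sharing a bundle of strands between two loops is therefore expensive, and the bundle behaves like a switch. With these switches we simulate the constraint logic of Hearn and Demaine \cite{HD}.

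Our arguments use the separate length constraints on many components. They do not decide whether a gordian unknot exists.

\section{Preliminaries}

Links are labelled, oriented, and parametrized at constant speed, and spaces of links carry the $C^1$ topology. We write $\ell$ for length. The following facts are Lemmas 1, 2, 4 and 5 of \cite{CKS}. A thick link is $C^{1,1}$ with curvature at most one. Two of its points at distance less than two are joined by an arc of length less than $\pi$. The reach of a $C^{1,1}$ link is the smaller of its least radius of curvature and half the length of its shortest chord that is normal at both ends.

The first lemma is an asymptotically sharp variant of \cite[Theorem 10]{CKS}.

\begin{lemma}\label{packing}
If a closed rectifiable curve $\gamma$ has non-zero linking number with each of $m$ components of a thick link, then $8\sqrt3\,\pi m\le(\ell(\gamma)+7)^2$.
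\end{lemma}
\begin{proof}
By Reshetnyak's majorization theorem \cite{Re}, there is a convex planar region of perimeter $\ell(\gamma)$ and a $1$-Lipschitz map from it to $\R^3$ that takes its boundary onto $\gamma$ by arclength. Each of the $m$ components meets the image, so the region contains $m$ points with mutual distances at least two. If $A$ is its area, Oler's inequality \cite{Ol} states that $m\le A/(2\sqrt3)+\ell(\gamma)/4+1$. Now use $A\le\ell(\gamma)^2/4\pi$.
\end{proof}

\begin{lemma}\label{cone}
The cone over a closed curve $\gamma$ from one of its points comes within distance three of at most $125(\ell(\gamma)+1)^2$ components of a thick link.
\end{lemma}
\begin{proof}
The cone is the image of a square of side $\ell(\gamma)$ under a map that is $1$-Lipschitz in each variable. So it is covered by at most $(\ell(\gamma)+1)^2$ unit balls. A ball of radius four meets at most $5^3$ components, since points on different components are centers of disjoint open unit balls.
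\end{proof}

Call a segment {\em short} if its length is at most $2.1$. A point at distance at least two from both ends of a short segment has distance more than $1.7$ from the segment. If the ends of one short segment are at distance at least two from the ends of another, the squared distance between the segments is at least $4-2(1.05)^2$, so they are disjoint.

\section{Clamps and Catches}

A {\em frame} is a planar rhombus $p_1p_2p_3p_4$ with sides of length two and diagonals of length at least two. Its {\em rim} is the boundary of its planar $2$-neighborhood, a curve of length $8+4\pi$. For a closed curve $\beta$ near a rim, let $\Pi(\beta)$ be the plane through its centroid normal to its area vector $\oint_\beta x\times dx$.

Three distinct components $\beta,a,b$ of a thick link form an {\em $\eta$-clamp} with {\em ring} $\beta$ if there are a frame and points $q_1,q_2\in a\cap\Pi(\beta)$ and $q_3,q_4\in b\cap\Pi(\beta)$ with the following properties.
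\begin{enumerate}
\item The ring is within $\eta$ of the rim in $C^1$. Each $q_i$ is within $\eta$ of $p_i$, and the tangent line at $q_i$ is within angle $\eta$ of the normal to the frame. The curve $a$ crosses $\Pi(\beta)$ in the direction of the area vector at $q_2$ and against it at $q_1$.
\item Close each of the two arcs of $a$ from $q_1$ to $q_2$ with the segment $q_1q_2$, and each of the two arcs of $b$ from $q_3$ to $q_4$ with the segment $q_3q_4$. Then each closed curve from $a$ has non-zero linking number with one from $b$, and conversely.
\end{enumerate}
For small $\eta$ the ring determines the frame up to a small error, and the link crosses $\Pi(\beta)$ only once near each vertex. So the points $q_i$ are determined by the link. The next lemma is a stable form of the rigidity discovered in \cite{AH}.

\begin{lemma}\label{clamp}
For every sufficiently small $\eta>0$ there is an $\eps_1>0$ such that an $\eta$-clamp remains an $\eta$-clamp during any thick isotopy in which $\ell(\beta)\le8+4\pi+\eps_1$. The points $q_i$ vary continuously.
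\end{lemma}
\begin{proof}
The sets $a\cup q_1q_2$ and $b\cup q_3q_4$ are disjoint, since the segments are short. So the linking numbers in (2) are locally constant. It follows that a limit of $\eta$-clamps is an $\eta$-clamp, and by transversality so is a small perturbation of an $\eta/2$-clamp. It therefore suffices to show that an $\eta$-clamp satisfying the length bound is an $\eta/2$-clamp.

Each of the four arcs in (2) has length more than $3.4$. Indeed, an arc of $a$ of length at most $3.4$ lies, together with its chord, in the ball of radius $1.7$ about its midpoint. This ball misses $b\cup q_3q_4$, contrary to (2). The same applies to $b$. Let $s_i$ be the arc of length $0.2$ centered at $q_i$. Since $3.2>\pi$, the curves $\beta,s_1,\dots,s_4$ have mutual distances at least two.

Configurations of five such curves, with curvature at most one and satisfying (1), form a compact set up to rigid motion. So it is enough to prove that if $\ell(\beta)\le 8+4\pi$, then (1) holds with $\eta=0$.

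The normal line through the center of the frame meets the convex hull of $\beta$ at height at most $\eta$. The cone over $\beta$ from such a point has angle at least $2\pi$, by Crofton's formula. From a point of this line at any fixed positive height, the cone over the rim has angle less than $2\pi$, and the same holds for $\beta$ once $\eta$ is small. So there is an apex, tending to the center as $\eta\to0$, at which the angle is exactly $2\pi$. Unroll this cone to get a length-preserving map $F$ from the plane onto it, with the origin going to the apex. Let $\hat\beta$ be the planar curve corresponding to $\beta$. The cone is close to the plane of the frame, so each $s_i$ crosses it at a point $F(\hat q_i)$ near $p_i$. The points $\hat q_i$ lie inside $\hat\beta$ and are the vertices of a convex quadrilateral $K$ with the origin in its interior.

Since $F$ is $1$-Lipschitz, the $\hat q_i$ are at distance at least two from each other and from $\hat\beta$. Thus $\hat\beta$ surrounds the four disks of radius two centered at these points, and
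$$
\ell(\beta)\ge\ell(\partial K)+4\pi\ge8+4\pi .
$$
Equality holds, so $K$ is a frame and $\hat\beta$ is its rim. Each side of $K$ maps to a curve of length two whose ends are at least two apart, and hence to a segment. The cone therefore consists of four planar sectors. Adjacent sectors are coplanar, because the $C^1$ curve $\beta$ crosses their common ray transversely. So $\beta$ is the rim of the frame $F(K)$, and $q_i=F(\hat q_i)$. Finally, the distance from $s_i$ to each of the two neighboring vertices attains its minimum value two at $q_i$. So $s_i$ is normal to the frame.
\end{proof}

We fix such an $\eta$ and speak simply of clamps. Here is a model. Run four vertical strands through the vertices of a square frame, numbered in cyclic order, and let $\beta$ be the rim. Away from the frame, spread the strands apart so that there is room to braid them. Above the frame, give the second and third strands a full twist, then join the first strand to the second and the third to the fourth. Below the frame, give the second and third strands the opposite twist, then splice the first two strands into a curve $a$ and the last two into a curve $b$.

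The two upper arcs, closed by their chords, form a Hopf link, and neither links the lower arc of the other curve. If $a$ and $b$ have linking number zero, the lower arcs must then have linking number $\pm1$, so (2) holds. Topologically the two twists cancel and $\beta$ slides off. Thus inserting the model between two nearby strands changes the link type only by adding a split unknot. The model occupies a ball of fixed radius.

Components other than rings will be called {\em ropes}. The {\em tie} of a clamp is the short segment $q_2q_3$, and its ends are {\em marked points}. Two different clamps never share a marked point if $\eta$ is small enough. Otherwise their rings would be close to two coplanar rims with a common vertex. These are convex curves of equal length with overlapping interiors, so they intersect, and the rings would be less than two apart. Hence the cyclic order of the marked points on each rope is constant during an isotopy.

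The ropes and ties form a graph, the {\em skeleton}, which moves continuously as long as the clamps persist. Two parts of the skeleton that involve disjoint sets of ropes remain disjoint, so the linking numbers between their cycles are constant. Both ropes of a clamp meet the convex hull of its ring, so no plane that misses the link separates these three components.

A {\em band} is a rope that bounds a narrow disk following a tree. An {\em $N$-net} consists of $N$ bands called rows and $N$ bands called columns, with every row clamped to every column. It can be built inside a cylinder of radius $C_1\sqrt N$, where $C_1\ge1$ is an absolute constant. To do so, place the columns parallel to the axis in a square array, and let each row visit all the columns within its own transverse slab. A {\em dumbbell} consists of two $N$-nets and one more band, the {\em neck}, which is clamped to one rope of each net.

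Let $\gamma$ be a cycle in the skeleton that contains a marked point and involves no rope of a given dumbbell. We say that $\gamma$ {\em catches} the dumbbell if three conditions hold. The nets have distance more than three from the convex hull of $\gamma$. Every cycle in the skeleton of the dumbbell has linking number zero with $\gamma$. A path in this skeleton from one net to the other has intersection number $\pm1$ with a cone over $\gamma$ from one of its points.

\begin{lemma}\label{catch}
Suppose that $\gamma$ catches a dumbbell at the start of a thick isotopy during which the clamps persist and $125(\ell(\gamma)+1)^2<N$. Then the convex hull of $\gamma$ meets the skeleton of the dumbbell at all times.
\end{lemma}
\begin{proof}
Cone $\gamma$ to one of its marked points, and call a rope {\em clear} if it has distance more than three from the cone. By Lemma~\ref{cone}, each net has a clear row and a clear column. So the clear ropes of a net and the ties between them form a connected set that misses the cone.

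Take a path in the skeleton of the dumbbell from a clear rope of the first net to a clear rope of the second, and let $I$ be its intersection number with the cone. This does not depend on the endpoints, by connectedness. It does not depend on the path, because cycles have linking number zero with $\gamma$. A clear rope stays clear for a short time, so $I$ is locally constant. Hence $I=\pm1$ at all times, and the cone meets the skeleton.
\end{proof}

\section{An Unlink for Each Constraint Graph}

A {\em constraint graph} is a finite connected graph $G$ with a weight $w(v,e)$ for each vertex $v$ and each edge $e$ at $v$. The weights at a vertex must be $(1,1,1)$, $(2,1,1)$, $(2,2)$ or $(2)$. We assume that $G$ is drawn in the square grid with its edges on distinct unit segments, and that two vertices share a grid point only where two straight paths cross.

A {\em state} $\xi$ is a choice of a point $\xi_e$ on each edge, so the states form a cube. The edge $e$ {\em points to} $v$ if $\xi_e=v$. The {\em load} at $v$ is the sum of $w(v,e)$ over the edges at $v$ that do not point to $v$. The states in which every load is at most two form a subcomplex $Z(G)$ of the cube. This is the constraint logic of \cite{HD}, with an edge pointing to neither end while it is being reversed.

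We now build a link from $G$. Let $\delta=1/(10^4C_1)$, and let $c$ and then $M$ be large absolute constants. We next choose a large integer $k$, and finally a much larger number $r$. None of these depends on $G$. The terms $O(1)$ below may depend on $k$ but not on $r$. Place the grid in a horizontal plane with spacing $Mr$. For each edge $e=uv$, use coordinates centered at its midpoint, with the $x$-axis directed from $u$ to $v$ and the $z$-axis vertical. See Figure~\ref{fig:edge}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1]
\draw[thick,blue] (-.45,.6) -- (-1.3,.6) arc[start angle=20,end angle=340,radius=1.75] -- (0,-.6);
\draw[thick,blue] (.45,.6) -- (1.3,.6) arc[start angle=160,end angle=-160,radius=1.75] -- (0,-.6);
\draw[thick,blue] (-.4,.6) -- (-1,2.2) -- (-5,2.2) node[left]{$V_u$};
\draw[thick,blue] (.4,.6) -- (1,2.2) -- (5,2.2) node[right]{$V_v$};
\draw[dashed] (-2.944,0) circle (1.4);
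\draw[dashed] (2.944,0) circle (1.4);
\begin{scope}
\clip (-2.944,0) circle (1.3);
\foreach \i in {-4,...,4} {\foreach \j in {-4,...,4} {\fill ({-2.944+.4*\i+.2*\j},{.346*\j}) circle (1.6pt);}}
\end{scope}
\draw[very thick,red] (0,-1.6) -- (0,1.6);
\fill[red!30] (-.35,1.6) rectangle (.35,2.3);
\fill[red!30] (-.35,-2.3) rectangle (.35,-1.6);
\draw[line width=3pt] (-.45,.6) -- (.45,.6);
\node at (.4,.28) {$S$};
\node at (.3,-1.1) {$T$};
\node at (2.944,0) {$\Delta_v$};
\node at (-2.944,-2.1) {tokens in $\Delta_u$};
\end{tikzpicture}
\caption{An edge seen from above, with both sets of teeth open and the hub greatly enlarged. Each line other than $S$ represents a band or a stack of bands. The shaded boxes are nets.}
\label{fig:edge}
\end{figure}

{\em The hub.} At the origin we place a dumbbell and a rope $S$ that catches it. The neck $T$ runs along the $y$-axis, and $S$ surrounds it in the plane $y=10c$. Both are long enough to carry $4k+4$ clamps, with those for the teeth below placed on $T$ where $y<-c$. The nets are so large that Lemma~\ref{catch} applies even if the length of $S$ is doubled. The whole hub has size $O(1)$. Let $\Sigma$ be a surface of revolution about the $y$-axis that starts at $y=0$ as a cylinder of radius $c$, passes through $S$, and then widens and closes up around the net on that side. We keep the hub and the vertex ropes at distance at least $c/2$ from $\Sigma$. Near the origin, the neck is the only one of them to cross the slab $|y|\le c$.

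{\em The vertex ropes.} Let $\Delta_u$ and $\Delta_v$ be horizontal disks of radius $r$ centered on the $x$-axis, on the two sides of the hub and at distance $O(1)$ from it. Each vertex $v$ has one band $V_v$. It has a {\em spine} running from $v$ to the hub of each edge $e$ at $v$. Where two vertices share a grid point, their spines pass at different heights. At the hub the spine branches into $k\,w(v,e)$ {\em teeth}, also at different heights. Each tooth leaves $S$, goes once around $\Delta_v$ on a circle of radius $r+c$, and ends at $T$. The gap between its ends leaves a channel along the $x$-axis.

Clamp $V_v$ to $T$ at the tip of each tooth, and to $S$ before the first tooth, between consecutive teeth and after the last. The marked points cut the teeth into $2k\,w(v,e)$ {\em arcs}, each running between $S$ and $T$. In the position just described the teeth are {\em open}, and each arc has length $2\pi r+O(1)$. When nothing passes through $\Delta_v$ we can {\em close} the teeth by shrinking the circles toward the hub, so that each arc has length $O(1)$.

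{\em The tokens.} Take the points of a hexagonal lattice with spacing $2+\delta/5$ that lie in $\Delta_u$. For large $r$ their number $m$ satisfies
\begin{equation}\label{count}
8\sqrt3\,\pi m\ge(1-\delta/4)(2\pi r)^2 .
\end{equation}
Run a vertical strand through each point. Reflect these strands in a plane $y=\mathrm{const}$, chosen so that the reflected strands lie outside all the teeth. Join each strand to its reflection by coaxial semicircles far above and far below. The resulting $m$ ropes are the {\em tokens} of $e$. Everything belonging to $e$, apart from the spines, lies over a disk of radius $Mr/4$.

{\em The folds.} Give each token and each vertex rope a long vertical fold, which can be lengthened or shortened to keep the length of the rope constant. For a token we put it on the reflected strand, at heights where those strands have been spread apart by a fixed factor. The spines of a vertex have total length at most $C_2r$, with $C_2$ an absolute constant. We take $k\ge C_2/\delta$ and set
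\begin{equation}\label{budget}
\ell(V_v)=4\pi kr\,(2+\delta/2).
\end{equation}
For large $r$ this is enough to open the teeth on any set of edges at $v$ of total weight at most two.

\begin{lemma}\label{build}
There is a continuous map $f$ from $Z(G)$ to a space of thick unlinks with fixed component lengths, such that the teeth of $V_v$ at $e$ are closed in $f(\xi)$ whenever $e$ points to $v$. The component lengths are bounded independently of $G$.
\end{lemma}
\begin{proof}
When $e$ points to $v$, the teeth of $V_v$ are closed, those of $V_u$ are open, and the tokens pass through $\Delta_u$. As $\xi_e$ moves from $v$ to $u$ we first open the teeth of $V_v$, then transfer the tokens to $\Delta_v$, and finally close the teeth of $V_u$. The edges move independently, and the folds absorb the changes in length. By \eqref{budget} there is enough rope whenever $\xi\in Z(G)$. It remains to describe the transfer.

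Move the $m$ lattice points in the plane, one at a time. Always take the point farthest from the center of $\Delta_u$. Move it radially to radius $r+5$, around that circle to the $x$-axis, and along the channel to $\Delta_v$, which is filled by the reverse process. Distances between the points stay at least $2+\delta/5$. Let $\mu_i(t)$ be smooth parametrizations of these motions. At time $t$, place the $i$th strand at $\mu_i(t\chi(z))$ at height $z$. Here $\chi=1$ over the heights of the hub and teeth, and $\chi$ decreases to zero very slowly above and below. The strands are then nearly vertical and nearly straight, so they are thick.

The only obstacle is the neck, which a strand passes in the manner of a skipping rope. When the strand reaches $x=-c$, pull a hairpin out of it along the near side of $\Sigma$, through $S$ and past the net to the pole of $\Sigma$. Swing the upper leg of the hairpin over the top of $\Sigma$ and the lower leg under the bottom, while the vertical parts of the strand move across to $x=c$. Then withdraw the hairpin along the far side. With corners rounded this motion is thick, since $c$ is large.

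To see that $f(\xi)$ is an unlink, first undo the clamps, each of which splits off an unknot. Every band now bounds a narrow disk that misses the other ropes, so the bands can be removed. There remain the ropes $S$ and the tokens. Undoing the transfers turns the tokens of each edge into coaxial planar curves away from $S$, so these form an unlink.
\end{proof}

Let $\eps_2=\min(\delta/5,\eps_1/21)$. Let $\mathcal X$ be the set of links that can be reached from the image of $f$ by a thick isotopy in which no component exceeds $1+\eps_2$ times its original length. By Lemma~\ref{clamp}, all clamps persist on $\mathcal X$. We can therefore define a continuous function $\lambda(v,e)$ on $\mathcal X$ as the length of the shortest arc of $V_v$ at $e$, divided by $2\pi r$.

\begin{lemma}\label{constraints}
No link in $\mathcal X$ is split. For each vertex $v$ and each edge $e=uv$, every link in $\mathcal X$ satisfies
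\begin{align}
\sum_{e'\ni v} w(v,e')\,\lambda(v,e')&\le2+\delta,\label{vertex}\\
\lambda(u,e)^2+\lambda(v,e)^2&\ge1-\delta.\label{edge}
\end{align}
\end{lemma}
\begin{proof}
The arcs of $V_v$ have disjoint interiors, so \eqref{vertex} follows from \eqref{budget}. In particular each $\lambda$ is less than three.

By Lemma~\ref{catch}, the convex hull of $S$ meets the skeleton of its dumbbell. This skeleton is connected and has length $O(1)$, so $S\cup T$ has diameter $O(1)$. Choose a path $J$ of length $O(1)$ from $T$ to $S$ that misses the tokens. Let $A_u$ and $A_v$ be shortest arcs of $V_u$ and $V_v$ at $e$, both directed from $S$ to $T$. Close each of them using its two ties, arcs of $S$ and $T$, and the path $J$. This gives closed curves $\hat A_u$ and $\hat A_v$ of lengths $2\pi r\lambda(u,e)+O(1)$ and $2\pi r\lambda(v,e)+O(1)$.

The path $J$ cancels in $\hat A_u-\hat A_v$, leaving a cycle in the skeleton. The linking number of this cycle with a token of $e$ is constant during the isotopy. It is $\pm1$ in the image of $f$, whichever arcs of $S$ and $T$ are used, because the tokens do not link $S$ or $T$. So each of the $m$ tokens has non-zero linking number with $\hat A_u$ or with $\hat A_v$. Lemma~\ref{packing} and \eqref{count} give
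$$
\bigl(2\pi r\lambda(u,e)+O(1)\bigr)^2+\bigl(2\pi r\lambda(v,e)+O(1)\bigr)^2\ge(1-\delta/4)(2\pi r)^2 .
$$
For large $r$ this implies \eqref{edge}.

Finally, suppose that a plane misses the link. The three components of each clamp lie on one side of it. Each rope $S$ lies on the same side as its dumbbell, by Lemma~\ref{catch}. Each token lies on the same side as the cycle it links. Since $G$ is connected, all components lie on one side.
\end{proof}

These two inequalities let us read a state from any link in $\mathcal X$.

\begin{lemma}\label{read}
There is a continuous map $g:\mathcal X\to Z(G)$ such that $e$ points to $v$ exactly when $\lambda(v,e)\le0.7$. The map $g\circ f$ takes each cell of $Z(G)$ into itself, and is homotopic to the identity.
\end{lemma}
\begin{proof}
Put $\lambda^+=\max(\lambda-0.7,0)$. Since $2(0.7)^2<1-\delta$, inequality \eqref{edge} shows that $\lambda^+(u,e)+\lambda^+(v,e)$ is bounded below by a positive constant. Define the coordinate of $g$ on $e=uv$ to be
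$$
\frac{\lambda^+(v,e)\,u+\lambda^+(u,e)\,v}{\lambda^+(u,e)+\lambda^+(v,e)} .
$$
An edge that does not point to $v$ has $\lambda(v,e)>0.7$. Since $3(0.7)>2+\delta$, inequality \eqref{vertex} shows that the load at $v$ is at most two. So $g$ takes values in $Z(G)$.

If $e$ points to $v$ in $\xi$, then $\lambda(v,e)=O(1)/r$ in $f(\xi)$, so $e$ points to $v$ in $g(f(\xi))$. Thus $g\circ f$ preserves cells, and the straight-line homotopy to the identity stays in $Z(G)$.
\end{proof}

\section{Configuration Spaces of Thick Unlinks}

Let $\Phi$ be a Boolean formula in conjunctive normal form, with no clause containing both a variable and its negation. At a point $y\in[0,1]^n$, regard the literal $y_i$ as true if $y_i=1$, and the literal $\neg y_i$ as true if $y_i=0$. The points at which every clause has a true literal form a subcomplex $Y(\Phi)$ of the cube. Its $1$-skeleton is the {\em solution graph}, in which two solutions are adjacent if they differ in one variable.

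\begin{lemma}\label{formula}
From $\Phi$ one can construct in polynomial time a constraint graph $G$ for which there are maps $\sigma:Y(\Phi)\to Z(G)$ and $\rho:Z(G)\to Y(\Phi)$ such that $\rho\circ\sigma$ takes each cell into itself.
\end{lemma}
\begin{proof}
We use the vertices of $G$ as logic gates, as in \cite{HD}. For each variable take an edge $e_i$, identified with $[0,1]$, whose ends stand for its two literals. From each end grow a binary tree with one branch for each occurrence of the literal. Its vertices have weights $(2,1,1)$, with weight two on the input. A literal with one occurrence or none uses a vertex with weights $(2,2)$ or $(2)$. Merge the branches belonging to a clause by a binary tree of vertices with weights $(1,1,1)$, ending at a {\em root} with two inputs and weights $(2,2)$. A literal is repeated if it is alone in its clause. To make the graph connected, first add a redundant clause that extends an existing one and mentions every variable.

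Route the edges through the grid, allowing crossings, and subdivide them by vertices with weights $(2,2)$. One edge in the subdivision of $e_i$ keeps that name. All other edges have a {\em forward} direction, leading away from the edges $e_i$. We also say that $e_i$ points forward at an end to which it points. The load conditions now read as follows. At a root, some input points forward. At any other vertex, if some output does not point backward, then some input points forward.

Let $\rho$ record the coordinates on the edges $e_i$. Tracing back from a root along edges that point forward, we reach a true literal of its clause. So $\rho$ takes values in $Y(\Phi)$.

To define $\sigma$, give each edge a depth $d\in\{0,\dots,h\}$, which is zero on the $e_i$ and increases strictly in the forward direction. Define the {\em activity} of the literal $y_i$ to be $\max(2y_i-1,0)$, and that of $\neg y_i$ to be $\max(1-2y_i,0)$. The activity of an edge is the largest activity of a literal upstream from it. An edge of depth $d>0$ turns linearly from backward to forward as its activity rises from $d/(h+1)$ to $(d+1)/(h+1)$. The point on $e_i$ moves from the midpoint to the end for a literal as the activity of that literal rises from $0$ to $1/(h+1)$.

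If an output of depth $d$ does not point backward, then some input has activity more than $d/(h+1)$ and smaller depth, so it points forward. At a root some input has activity one. Hence $\sigma$ takes values in $Z(G)$. Finally, $\rho\circ\sigma$ fixes every coordinate that equals $0$ or $1$.
\end{proof}

The {\em configuration space} of a thick link is the space of all links physically isotopic to it.

\begin{theorem}\label{universal}
Every finite connected CW complex is a homotopy retract of the configuration space of a thick unlink. The components of the unlink can be taken to have length bounded by an absolute constant.
\end{theorem}
\begin{proof}
Up to homotopy, the complex is a simplicial complex $K$ on vertices $1,\dots,n$. Let $\Phi$ consist of the clause $y_1\vee\dots\vee y_n$ and, for each non-empty set $I$ that is not a simplex, the clause $\bigvee_{i\in I}\neg y_i$. Then $Y(\Phi)$ is the set of points with largest coordinate one whose support is a simplex of $K$. Radial projection identifies it with $K$.

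The image of $f\circ\sigma$ is path connected, so it lies in the configuration space of one thick unlink. This space is contained in $\mathcal X$. By Lemmas~\ref{read} and~\ref{formula}, the composition $(\rho\circ g)\circ(f\circ\sigma)$ is homotopic to the identity.
\end{proof}

Applying this to presentation complexes, and using the Novikov--Boone theorem, we obtain the following.

\begin{corollary}
Every finitely presented group is a retract of the fundamental group of the configuration space of a thick unlink. There is a thick unlink with finitely many closed physical motions such that no algorithm decides which products of these motions are contractible.
\end{corollary}

\section{Recognizing Gordian Unlinks}

As input we take a thick link given by $C^1$ piecewise polynomial curves with rational coefficients. We count its total length as part of the size of the input. The problem {\sc Split}$_\eps$ is to decide whether the link can be split by a physical isotopy, given the promise that it is $\eps$-gordian if it cannot.

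\begin{lemma}\label{upper}
For every $\eps>0$, {\sc Split}$_\eps$ can be solved in polynomial space.
\end{lemma}
\begin{proof}
We may assume $\eps\le1$. Let the link have total length $\ell$. We choose constants $h\ll\theta\ll\eps$. Parametrize each component on a circle whose length is a multiple of $h$ and is within $h$ of the length of the component.

Call a $C^{1,1}$ link $\gamma$ on these circles {\em nearly thick} if $\bigl||\gamma'|-1\bigr|\le\theta$, $|\gamma''|\le1+\theta$, and any two points are at least $2-\theta$ apart unless their parameters lie within distance $\pi$ on one circle. By Fenchel's theorem, an arc joining the ends of a chord that is normal at both ends has total curvature at least $\pi$. It follows that a nearly thick link has reach at least $1-O(\theta)$. So a path of nearly thick links, dilated by $1+\eps/3$, is a thick isotopy in which no component exceeds $1+\eps$ times its original length.

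Sample a link at parameter spacing $h$ and round the samples to the lattice $h^3\mathbb Z^3$. Call a sequence of lattice points {\em admissible} if it satisfies the three conditions above with $\sqrt h$ in place of $\theta$ and difference quotients in place of derivatives. Call two sequences {\em adjacent} if corresponding entries differ by at most $2h^3$. The samples of a thick link with the given lengths are admissible, so a physical isotopy gives a chain of adjacent admissible sequences.

Conversely, the quadratic B-spline of an admissible sequence is nearly thick, since its first and second derivatives are convex combinations of neighboring difference quotients. For adjacent sequences these derivatives differ by $O(h^2)$ and $O(h)$, so the linear interpolation between the splines is nearly thick. The same holds for the interpolation between the input and the spline of its samples.

A nearly thick link of diameter more than $3\ell/2$ is split, since its projection to a diameter has a gap. If a link can be split physically, its two parts can be pulled apart until the diameter reaches $2\ell$. By translating, we can keep one point at the origin. So we answer yes if the input has diameter at least $2\ell$, and otherwise search in the ball of radius $3\ell$ for a chain of adjacent admissible sequences leading from the input to one of diameter more than $7\ell/4$. Such a chain exists if the link can be split physically, and does not exist if it is $\eps$-gordian. Each sequence has $O(\ell\log\ell)$ bits, so the search can be done in polynomial space by Savitch's theorem \cite{Sa}.
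\end{proof}

\begin{theorem}\label{main}
There is an $\eps_0>0$ such that {\sc Split}$_\eps$ is PSPACE-complete whenever $0<\eps\le\eps_0$. It remains so for unlinks whose components have length bounded by an absolute constant. In particular, deciding whether a thick unlink is gordian is PSPACE-hard.
\end{theorem}
\begin{proof}
By Lemma~\ref{upper} it suffices to prove hardness. Gopalan, Kolaitis, Maneva and Papadimitriou showed that it is PSPACE-complete to decide whether two given solutions $\mathbf s$ and $\mathbf t$ of a $3$-CNF formula are connected in its solution graph \cite{GKMP}. Add a variable $y_0$ and, for each literal $a$ that is true at $\mathbf t$, the clause $\neg y_0\vee a$. Call the new formula $\Phi$. The only point of $Y(\Phi)$ with $y_0=1$ is $(1,\mathbf t)$, and it lies in the component of $(0,\mathbf s)$ exactly when $\mathbf s$ and $\mathbf t$ are connected.

Construct $G$ as in Lemma~\ref{formula}, giving the literal $y_0$ one extra branch. This branch is a path with vertices $z_0,\dots,z_j$ and edges $b_i=z_{i-1}z_i$. Its interior vertices have weights $(2,2)$, and it ends at a vertex $z=z_j$ of degree one. We route it so that $2^{-j}\le\delta$ and $z$ lies strictly to the left of all other vertices. The edge $b_1$ can point forward only when $y_0=1$. In the state $\sigma(1,\mathbf t)$, all the $b_i$ point forward.

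We add one more dumbbell, the {\em key}, to the link $f(\sigma(0,\mathbf s))$. Its nets have $N=\lfloor(kr/2C_1)^2\rfloor$ rows, so it fits in a vertical cylinder of radius $kr/2$. Its neck passes vertically through a small loop at the end of the spine of $V_z$, and its nets lie above and below the rest of the link. Call the result $L$. It is an unlink, since the bands of the key bound narrow disks missing the other ropes once the clamps are undone.

Let $\gamma$ be the cycle formed by the part of $V_z$ outside its arcs, together with two ties and an arc of the rope $S$ of $b_j$. Then $\gamma$ catches the key.

Suppose that $\mathbf s$ and $\mathbf t$ are connected. Applying $f\circ\sigma$ to a path from $(0,\mathbf s)$ to $(1,\mathbf t)$ gives a physical isotopy that closes the teeth of $V_z$. By \eqref{budget}, there is now enough rope to enlarge the loop around the key to a circle of radius $kr$ in the empty region to the left of $z$. Move the key to the center of this circle and lift it out. This splits $L$.

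Now consider any thick isotopy of $L$ in which no component exceeds $1+\eps_2$ times its original length. After deleting the key, it gives a path in $\mathcal X$. Applying $\rho\circ g$ gives a path in $Y(\Phi)$ starting at $(0,\mathbf s)$. We claim that the link is not split as long as this path has not reached $y_0=1$.

During this time $b_1$ does not point forward, so $\lambda(z_1,b_1)>0.7$. Put $d_i=1-\lambda(z_i,b_i)$, so that $d_1<0.3$. Inequality \eqref{vertex} at $z_i$ gives $\lambda(z_i,b_{i+1})\le d_i+\delta/2$. If $d_i<0.3$, then \eqref{edge} gives
$$
d_{i+1}\le\delta+(d_i+\delta/2)^2\le d_i/2+2\delta<0.3 .
$$
By induction $d_j\le5\delta$. So the $4k$ arcs of $V_z$ use up all but a small part of its length, and
$$
\ell(\gamma)+1\le4\pi kr(2+\delta)-8\pi kr(1-5\delta)+O(1)\le150\,\delta kr .
$$
Our choice of $\delta$ makes $125(150\,\delta kr)^2<N$. By Lemma~\ref{catch}, the convex hull of $\gamma$ meets the skeleton of the key. The rest of the link is not split, by Lemma~\ref{constraints}, and the key is held together by its clamps. This proves the claim. If $\mathbf s$ and $\mathbf t$ are not connected, then $y_0=1$ is never reached, and $L$ is $\eps_2$-gordian.

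It remains to put $L$ in the input format. It has polynomially many components, each of which is one of finitely many curves translated by a grid vector. After a dilation by a factor slightly greater than one, the inequalities needed for thickness are strict. The finitely many curves can then be replaced by rational splines, as in Lemma~\ref{upper}. The splitting motion survives, with the folds absorbing the small changes in length. The new link is joined to $L$ by a thick isotopy that changes lengths by a factor as close to one as we wish. So it is $\eps_2/2$-gordian when $L$ is $\eps_2$-gordian, and we take $\eps_0=\eps_2/2$.
\end{proof}

\begin{corollary}\label{slow}
There is a constant $c_0>0$ with the following property. For infinitely many $n$, some $n$-component thick unlink with components of bounded length can be split physically, but any physical isotopy that splits it, and in which points move with speed at most one, has duration at least $2^{n^{c_0}}$.
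\end{corollary}
\begin{proof}
By \cite{GKMP}, there are $3$-CNF formulas with connected solutions $\mathbf s$ and $\mathbf t$ whose distance in the solution graph is exponential in a power of the size of the formula. Take the corresponding unlinks $L$. By the claim above, a splitting motion gives a path in $Y(\Phi)$ from $(0,\mathbf s)$ to $(1,\mathbf t)$.

The components have bounded length and curvature, and cross the planes of the clamps nearly perpendicularly. So each coordinate of $\rho\circ g$ has a modulus of continuity that does not depend on the formula. In a time interval of some fixed length, each coordinate therefore changes by less than $1/3$. Round the points of the path at the two ends of such an interval to the nearest vertices of the cube. The two vertices lie in a common cell of $Y(\Phi)$, so their distance in the solution graph is at most the number of variables. Hence exponentially many intervals are needed.
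\end{proof}

\noindent
{\bf Final Remarks.}
\begin{enumerate}
\item The key is needed only to turn the problem into one about splitting. Without it, the unlinks built from two solutions of a formula are physically isotopic exactly when the solutions are connected in the solution graph.

\item We have not estimated $\eps_0$. Our clamps open if their rings are stretched far enough, and we do not know whether there are $\eps$-gordian unlinks for arbitrarily large $\eps$.

\item The number of components in our examples grows with the formula. We do not know the complexity of recognizing gordian unlinks with a fixed number of components, or of the problem in which only the total length is preserved.
\end{enumerate}

\end{document}
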